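# Betti Numbers of Calabi–Yau Manifolds of Large Degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Motivated by Yau's finiteness conjecture, we estimate all Hodge numbers of a polarized Calabi–Yau $n$-fold of degree $d$. We prove that their sum is at most $C(n)\,d/(\epsilon^*\epsilon^{n-1})$, where $\epsilon$ and $\epsilon^*$ are the infimum and the supremum of the Seshadri constants. For Picard number one this gives the sublinear bound $C(n)\,d^{1-1/n}$.

## 1. Introduction

This paper concerns the size of the cohomology of a Calabi–Yau manifold of arbitrary dimension.

The question comes from mirror symmetry. Hosono, Lian and Yau [10] constructed maximal degeneracy points for the period integrals of toric hypersurfaces. There the number of periods is controlled by the volume of a reflexive polytope, and only finitely many such polytopes exist in each dimension. Yau conjectured that the same finiteness holds for Calabi–Yau manifolds in general. In particular, their Betti numbers should be bounded in each dimension.

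Several cases are known. Boundedness results for fibered manifolds are proved in [7], and finiteness for manifolds with a noncollapsed metric in [5]. Bounds for Picard numbers are the subject of [20]. The number of moduli, and $b_3$ of a threefold, are bounded in [21]. For the whole Hodge diamond in arbitrary dimension, the general estimates we know of come from hyperplane sections and are linear in the degree; see [4], [13] for threefolds.

We prove an estimate for all Hodge numbers which does not change when the polarization is replaced by a multiple (Theorem 4.2). It bounds the Betti numbers independently of the degree whenever the Seshadri constants are comparable to $d^{1/n}$. For every manifold of Picard number one, it improves the linear bound by a power of $d$ (Theorem 5.3). This falls short of Yau's conjecture: we bound neither the degree nor, in general, the Betti numbers in terms of $n$ alone.

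The method is to replace hyperplane sections by degeneracy loci of Frobenius direct images in large characteristic $p$. The bundle $F_*H^k$ behaves like $p^n$ copies of a line bundle of fractional class $(k/p)H$. The link between its global generation and Seshadri constants is due to Mustață and Schwede [16]. Its use in cohomological estimates is close in spirit to [3] and [12]. Section 5 uses ideas of [1], [6], [11], [17].

### 1.1. Conventions and Notations

- $X$: a smooth connected complex projective variety of dimension $n\ge2$ with $K_X\cong\mathcal O_X$
- $H$: an ample line bundle on $X$
- $d$: the degree $H^n$
- $\Omega$: the cotangent bundle
- $S^\ell E$: a symmetric power of the bundle $E$
- $J^1E$: the bundle of $1$-jets, an extension of $E$ by $\Omega\otimes E$
- $h(\mathcal F)$: the sum $\sum_i\dim H^i(\mathcal F)$
- $b(X)$: the sum of the Betti numbers
- $\equiv$: numerical equivalence

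For $t\in\mathbf Q$, we call $E\langle tH\rangle$ nef or ample if $\mathcal O(1)+tH$ is so on the bundle $\mathbf P(E)$ of rank one quotients. Constants $C(\cdots)$ depend only on their arguments and may change from line to line. Standard facts on positivity are taken from [14].

## 2. Seshadri Constants

The Seshadri constant at $x\in X$ is
$$\epsilon(H,x)=\inf_{\Gamma\ni x}\frac{H\cdot\Gamma}{\operatorname{mult}_x\Gamma},$$
where $\Gamma$ runs over irreducible curves. Put
$$\epsilon=\inf_x\epsilon(H,x),\qquad \epsilon^*=\sup_x\epsilon(H,x),\qquad \delta(X,H)=\frac{d}{\epsilon^*\,\epsilon^{\,n-1}}.$$
The supremum is attained at very general points, and $0<\epsilon\le\epsilon^*\le d^{1/n}$. Thus $\delta(X,H)\ge1$. Also $\delta(X,H^m)=\delta(X,H)$.

By Angehrn and Siu [2], $K_X\otimes H^m=H^m$ is globally generated for $m=\binom{n+1}2+1$. Hence
$$\epsilon\ge\Big(\tbinom{n+1}2+1\Big)^{-1}.\tag{2.1}$$

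**Proposition 2.1.** *After replacing $H$ by a power, we may assume that $H$ is very ample and that there are positive integers $s\le s^*$ with*
$$\epsilon/2\le s\le\epsilon,\qquad \epsilon^*/2\le s^*\le\epsilon^*,$$
*such that $H$ separates $s$-jets at every point and $s^*$-jets at some point $x^*$.*

Proof: Choose rational numbers $\sigma\le\sigma^*$ in $(\epsilon/2,\epsilon)$ and $(\epsilon^*/2,\epsilon^*)$ respectively. Let $E$ be the exceptional divisor of the blow-up of the diagonal of $X\times X$. The class $\mathrm{pr}_2^*H-\sigma E$ is ample on each fiber of the first projection.

Relative Serre vanishing and base change now give $H^1(H^m\otimes\mathfrak m_x^{m\sigma})=0$ for all $x$, when $m$ is large and divisible. So $H^m$ separates $(m\sigma-1)$-jets everywhere. The same argument applies to $\sigma^*$ at a single point $x^*$ with $\epsilon(H,x^*)>\sigma^*$. $\square$

We use this normalization in the proofs of Sections 3 and 4. By multiplying sections, $H^k$ separates $ks$-jets everywhere and $ks^*$-jets at $x^*$.

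## 3. Frobenius Direct Images

### 3.1. reduction modulo $p$

Spread out $X$, $H$ and $x^*$ over a finitely generated subring $A\subset\mathbf C$. After shrinking $\operatorname{Spec}A$, every geometric fiber is smooth and connected, has trivial canonical bundle, and has the very ampleness and jet properties of Proposition 2.1. We may also assume that $h(\mathcal O)$ is constant on the fibers. Holomorphic forms on $X$ are parallel for a Ricci-flat metric, so
$$h(\mathcal O)\le2^n.\tag{3.1}$$

Let $Y$ be the geometric fiber over a closed point of characteristic $p$. The phrase "for $p\gg0$" allows us to shrink $\operatorname{Spec}A$ again and to take $p$ large, in a way that may depend on $X$ and $H$. Every dense open subset of $\operatorname{Spec}A$ has closed points of arbitrarily large characteristic.

Let $F$ be the absolute Frobenius of $Y$, and put
$$V_k=F_*H^k\quad(k\in\mathbf Z),\qquad r=p^n.$$
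These are vector bundles of rank $r$. Since $K_Y$ is trivial, duality for $F$ gives $V_k^\vee\cong V_{-k}$. In particular $c_1(V_0)\equiv0$. The norm formula for the determinant of a direct image then gives
$$c_1(V_k)\equiv r\,\frac kp\,H.\tag{3.2}$$

**Lemma 3.1.** *If $ks\ge(n+1)p$, the jet map $H^0(V_k)\otimes\mathcal O\to J^1V_k$ is surjective. If $ks^*\ge(n+1)p$, it is surjective at $x^*$.*

Proof: Let $I_x$ be the ideal generated by the $p$-th powers of the elements of $\mathfrak m_x^2$. Then $V_k/\mathfrak m_x^2V_k=F_*(H^k\otimes\mathcal O/I_x)$.

A monomial $z^\alpha$ in local coordinates of degree at least $(n+1)p$ has $\sum\lfloor\alpha_i/p\rfloor\ge2$. Hence $I_x\supset\mathfrak m_x^{(n+1)p}$, and both statements follow from separation of jets. $\square$

### 3.2. the cotangent bundle

**Proposition 3.2.** *Let $\tau=(2n+3)/s$. Then $\Omega\langle\tau H\rangle$ is ample on $X$.*

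Proof: Work on $Y$ with $p>2s$. Put $k=\lceil(n+1)p/s\rceil$ and $V=V_k$, and let $K$ be the kernel of the surjection $H^0(V)\otimes\mathcal O\to V$. By Lemma 3.1 the jet map restricts to a surjection $K\to\Omega\otimes V$.

Let $\nu:\Gamma\to Y$ be a map from a smooth projective curve, and let $L$ be a quotient line bundle of $\nu^*\Omega$. The kernel of $\nu^*K\to L\otimes\nu^*V$ is a subsheaf of a trivial bundle, so its degree is at most $0$. Therefore
$$r\deg L+\deg\nu^*V\ \ge\ \deg\nu^*K=-\deg\nu^*V.$$
By (3.2), $\deg L\ge-(2k/p)\deg\nu^*H$. Thus $\Omega\langle(2k/p)H\rangle$ is nef on $Y$.

Since $2k/p<\tau$, the twist $\Omega\langle\tau H\rangle$ is ample on $Y$. Ampleness is an open condition in families, so it is ample on $X$. $\square$

**Lemma 3.3.** *Let $E$ be a vector bundle on the model over $A$, and suppose that $E\langle tH\rangle$ is ample on $X$, with $t>0$. After shrinking $\operatorname{Spec}A$, there is a $k_0$ with the following property. On every fiber, $S^\ell E\otimes H^k$ is globally generated and has no higher cohomology whenever $\ell\ge0$ and $k\ge t\ell+k_0$.*

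Proof: Choose $m$ such that $\mathcal O(m)\otimes H^{mt}$ is a very ample line bundle on $\mathbf P(E)$ over $A$. Together with $H$, it embeds $\mathbf P(E)$ in a product of two projective spaces over $A$.

Apply Serre vanishing on this product to the finitely many sheaves $\mathcal O(j)$, $0\le j<m$. It gives the vanishing for all large $\ell$ and all $k\ge t\ell+k_0$. Serre vanishing for $H$ handles the remaining values of $\ell$.

By flatness the vanishing holds on the fibers. Global generation follows from Castelnuovo–Mumford regularity after adding $n$ to $k_0$. $\square$

By Proposition 3.2, this applies with $t=n\tau$ to the bundles $\Omega^{\oplus w}$ and $\Lambda^i\Omega$.

**Lemma 3.4.** *For $p\gg0$, each $F^*\Lambda^i\Omega$ has a left resolution whose terms in homological degrees $0,\dots,n$ are sums of line bundles $H^{-c}$ with $0\le c\le C(n)\,p/s$.*

Proof: Let $E=\Lambda^i\Omega$. It has rank $g\le2^n$ and trivial determinant. The trace of the relative Frobenius of $\operatorname{Spec}\operatorname{Sym}E$ over $Y$ gives a surjection
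$$S^{\,p+(p-1)g}E\longrightarrow F^*E\otimes(\det E)^{p-1}=F^*E$$
(compare [15]). In a local basis it sends $z_j^p(z_1\cdots z_g)^{p-1}$ to $F^*z_j$. So by Lemma 3.3, $F^*E\otimes H^k$ is globally generated for some $0\le k\le C(n)p/s$, when $p\gg0$. Its determinant is $H^{gk}$.

Now let $G$ be any globally generated bundle of rank $g$ with $\det G=H^c$. It is generated by $g+n$ general sections, because the matrices of size $g\times(g+n)$ of nonmaximal rank have codimension $n+1$.

The kernel $S$ of $\mathcal O^{g+n}\to G$ has rank $n$ and determinant $H^{-c}$, and $S^\vee$ is globally generated. Hence $S\otimes H^c=\Lambda^{n-1}S^\vee$ is globally generated, with determinant $H^{(n-1)c}$.

Repeating this step resolves $G$, with $j$-th term a sum of copies of $H^{-c_j}$ and $0\le c_j\le n^jc$. Take $G=F^*E\otimes H^k$. $\square$

### 3.3. a vanishing theorem

**Definition 3.5.** *A vector bundle on $Y$ has complexity at most $w$ if it has a finite filtration whose quotients have the form*
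$$\Omega^{\otimes a}\otimes V_{k_1}\otimes\cdots\otimes V_{k_m},\qquad a+m\le w,\qquad\sum|k_j|\le w\,p/s.$$

There is no condition on the length of the filtration. So direct sums do not increase the complexity, and bounds for it add under tensor products.

**Proposition 3.6.** *There is a number $w'=w'(n,w)$ with the following property for $p\gg0$. If $G$ has complexity at most $w$ and $k\ge w'p/s$, then*
$$H^i(G\otimes V_k)=0\quad(i>0),\qquad H^i(G\otimes V_{-k})=0\quad(i<n).$$

Proof: We use Serre duality together with $\Omega^\vee=\Lambda^{n-1}\Omega$ and $V_j^\vee=V_{-j}$. Both statements then reduce to the vanishing of the higher cohomology of
$$E_1\otimes\cdots\otimes E_a\otimes V_{k_1}\otimes\cdots\otimes V_{k_m}\otimes V_k,$$
where the $E_j$ are exterior powers of $\Omega$, and $a,m,k_j$ are as in Definition 3.5. By the projection formula, this bundle has the same cohomology as
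$$F^*E_1\otimes\cdots\otimes F^*E_a\otimes F^*V_{k_1}\otimes\cdots\otimes F^*V_{k_m}\otimes H^k.\tag{3.3}$$

The powers of the ideal of the diagonal give the canonical filtration of $F^*V_j$ (see [18]). Its quotients are $T^\ell\otimes H^j$ for $0\le\ell\le n(p-1)$. Here $T^\ell$ is the degree $\ell$ part of $\operatorname{Sym}\Omega$ modulo the ideal generated by the $p$-th powers of the elements of $\Omega$. It has the Koszul resolution
$$\cdots\to F^*\Lambda^2\Omega\otimes S^{\ell-2p}\Omega\to F^*\Omega\otimes S^{\ell-p}\Omega\to S^\ell\Omega\to T^\ell\to0.$$

The higher cohomology of a sheaf vanishes if this is so for the quotients of a filtration, or for the terms in degrees $0,\dots,n$ of a left resolution. Apply to (3.3) first the filtrations and then the Koszul resolutions. Each resulting term has at most $w$ factors $F^*\Lambda^i\Omega$, which we resolve by Lemma 3.4. We are left with bundles
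$$S^{\ell_1}\Omega\otimes\cdots\otimes S^{\ell_m}\Omega\otimes H^{k'},\qquad\sum\ell_j\le wnp,\qquad k'\ge k-C(n,w)\,p/s.$$

Each is a direct summand of $S^\ell(\Omega^{\oplus w})\otimes H^{k'}$ with $\ell=\sum\ell_j$. By Lemma 3.3 it suffices to have $k'\ge n^2w\tau p+k_0$. Now $\tau=(2n+3)/s$, and $k_0\le p/s$ for $p\gg0$. So a large enough $w'(n,w)$ works. $\square$

## 4. Bounds for the Hodge Numbers

**Problem 4.1.** *How fast can $b(X)$ grow with the degree of $X$?*

Our main result is the following.

**Theorem 4.2.** *For every $a\ge0$ and every ample line bundle $H$ on $X$,*
$$\sum_q h^q(X,\Omega^{\otimes a})\le C(n,a)\,\frac{d}{\epsilon^*\,\epsilon^{\,n-1}}.$$
*In particular $b(X)\le C(n)\,\delta(X,H)$.*

The second statement follows from the first by the Hodge decomposition, since $\Lambda^a\Omega$ is a direct summand of $\Omega^{\otimes a}$.

### 4.1. determinantal sheaves

Let $\varphi_j:A_j\to B_j$, $1\le j\le c$, be injective maps of vector bundles on $Y$ with $\operatorname{rank}A_j=\operatorname{rank}B_j$. Let $D_j$ be the divisor of $\det\varphi_j$. We call the collection *proper* if $D_1\cap\cdots\cap D_c$ has codimension at least $c$. Put
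$$Q=\operatorname{coker}\varphi_1\otimes\cdots\otimes\operatorname{coker}\varphi_c.$$

The complex $\bigotimes_j[A_j\to B_j]$ has length $c$ and is exact outside $\bigcap D_j$. For a proper collection, the acyclicity lemma shows that it is a resolution of $Q$. Consequently $Q$ is zero or Cohen–Macaulay of pure codimension $c$. In particular it has no embedded points.

**Proposition 4.3.** *Let $1\le c\le n$, and let $\varphi_1,\dots,\varphi_c$ be a proper collection in which all $A_j,B_j$ have complexity at most $w$. For $p\gg0$, independently of the collection,*
$$h(Q)\le C(n,w)\,\frac{D_1\cdots D_c\cdot H^{n-c}}{s^{\,n-c}}.$$

Proof: We use descending induction on $c$, for all $w$ at once. If $c=n$, then $Q$ has finite length, and Riemann–Roch gives
$$h(Q)=\chi(Q)=\int_Y\operatorname{td}(Y)\prod_j(\operatorname{ch}B_j-\operatorname{ch}A_j)=D_1\cdots D_n.$$

Let $c<n$. Put $w_1=\max\{w,\ n+1,\ w'(n,nw)\}$ and $k=\lceil w_1p/s\rceil$. For $p\gg0$ we have $k/p\le(w_1+1)/s$.

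The terms of the resolution of $Q$ have complexity at most $nw$, and its length is less than $n$. So Proposition 3.6 gives
$$H^i(Q\otimes V_k)=0\quad(i>0),\qquad H^0(Q\otimes V_{-k})=0.\tag{4.1}$$

By Lemma 3.1, $V_k$ is globally generated. Hence a general map $\psi:\mathcal O^r\to V_k$ is an isomorphism at the generic points of $Y$ and of $\operatorname{Supp}Q$. The same holds for its dual $\psi^\vee:V_{-k}\to\mathcal O^r$. Both determinants have the same divisor $D\equiv r(k/p)H$.

Adding either $\psi$ or $\psi^\vee$ to the $\varphi_j$ gives a proper collection of $c+1$ maps, of complexity at most $w_1+1$. Since $Q$ has no embedded points, the sequences
$$0\to Q^{\oplus r}\to Q\otimes V_k\to Q\otimes\operatorname{coker}\psi\to0,$$
$$0\to Q\otimes V_{-k}\to Q^{\oplus r}\to Q\otimes\operatorname{coker}\psi^\vee\to0$$
are exact. With (4.1) they give
$$r\,h^i(Q)\le h^{i-1}(Q\otimes\operatorname{coker}\psi)\quad(i>0),\qquad r\,h^0(Q)\le h^0(Q\otimes\operatorname{coker}\psi^\vee).$$
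By the induction hypothesis,
$$r\,h(Q)\le2\,C(n,w_1+1)\cdot r\,\frac kp\cdot\frac{D_1\cdots D_c\cdot H^{n-c}}{s^{\,n-c-1}}.$$
Divide by $r$ and use $k/p\le(w_1+1)/s$. $\square$

**Corollary 4.4.** *Let $G'\to G$ be an injective map of bundles of the same rank $R$ and of complexity at most $w$. Suppose that $c_1(G)-c_1(G')\equiv R\,tH$ with $t\le w/s^*$. For $p\gg0$,*
$$|h(G)-h(G')|\le C(n,w)\,R\,\delta(X,H).$$

Proof: The left side is at most $h(G/G')$. Apply Proposition 4.3 with $c=1$, and use $s\ge\epsilon/2$ and $s^*\ge\epsilon^*/2$. $\square$

### 4.2. proof of the main theorem 4.2

By (3.1) we may assume $a\ge1$. By semicontinuity it suffices to bound $h(\Omega^{\otimes a})$ on one fiber $Y$ with $p\gg0$. Write $\delta=\delta(X,H)$, and put
$$k=\lceil(n+1)p/s^*\rceil,\qquad V=V_k,\qquad J=J^1V.$$
Then $k/p\le(n+2)/s^*\le(n+2)/s$, so $V$ and $J$ have complexity at most $n+2$. By Lemma 3.1, both are generically generated by global sections. For both, the first Chern class divided by the rank is $(k/p)H$.

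Let $G$ be a tensor product of $a$ factors, each equal to $J$ or to $V$. Its rank $R$ is at most $(n+1)^ar^a$, and $c_1(G)\equiv R\,a(k/p)H$. As $G$ is generically generated, there is an injective map $\mathcal O^R\to G$. Corollary 4.4, (3.1) and $\delta\ge1$ give
$$h(G)\le2^nR+C(n,a)\,R\,\delta\le C(n,a)\,r^a\delta.$$

The complex $[J\to V]$ is a right resolution of $\Omega\otimes V$. Its $a$-th tensor power is therefore a right resolution of $\Omega^{\otimes a}\otimes V^{\otimes a}$, made of $2^a$ bundles $G$ as above. Hence
$$h(\Omega^{\otimes a}\otimes V^{\otimes a})\le C(n,a)\,r^a\delta.\tag{4.2}$$

Finally, choose an injective map $\mathcal O^{r^a}\to V^{\otimes a}$ and tensor it with $\Omega^{\otimes a}$. Corollary 4.4 applies to the resulting map, with $R=n^ar^a$ and $t=ak/p$. Together with (4.2), it gives
$$r^a\,h(\Omega^{\otimes a})\le C(n,a)\,r^a\delta.$$
This proves Theorem 4.2. $\square$

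**Corollary 4.5.** *Fix $n$ and $\eta>0$. The Calabi–Yau $n$-folds which carry an ample line bundle with $\epsilon\ge\eta\,d^{1/n}$ satisfy $b(X)\le C(n)\,\eta^{-n}$, whatever their degrees.*

Proof: We have $\delta(X,H)\le d/\epsilon^n$. $\square$

## 5. Manifolds without Fibrations

In this section $H$ is again an arbitrary ample line bundle. We say that $X$ has *property* $(*)$ if, for every dominant rational map $X\dashrightarrow T$ with $0<\dim T<n$, the components of the general fiber are of general type.

**Lemma 5.1.** *If $X$ has Picard number one, then it has property $(*)$.*

Proof: Take $T$ projective. Resolve the map by $\mu:X'\to X$ and $f:X'\to T$, with $X'$ smooth and projective. The class $K_{X'}$ is represented by an effective divisor containing every $\mu$-exceptional prime divisor.

For $L$ ample on $T$ we can write $f^*L\equiv m\,\mu^*H-E$, with $m>0$ and $E$ an exceptional $\mathbf Q$-divisor. Let $Z$ be a component of a general fiber. Then $E|_Z\equiv m\,\mu^*H|_Z$ is big. A multiple of $K_Z=K_{X'}|_Z$ exceeds $E|_Z$ by an effective divisor, so $K_Z$ is big. $\square$

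### 5.1. successive minima

Fix a countable algebraically closed field of definition $\mathbf k\subset\mathbf C$ for $(X,H)$. Call a point *generic* if it lies on no proper subvariety defined over $\mathbf k$. The group $\operatorname{Aut}(\mathbf C/\mathbf k)$ permutes the generic points transitively.

Let $B_x(t)$ be the intersection of the supports of the effective $\mathbf Q$-divisors $D\sim_{\mathbf Q}H$ with $\operatorname{mult}_xD>t$. By the Noetherian property, it is the base locus of a single linear system of multiples of such divisors. For generic $x$ put
$$e_i=\inf\{t\ge0:\operatorname{codim}_xB_x(t)<i\},\qquad1\le i\le n.$$
We use the following known results.

**(a)** (Ambro and Ito [1].) We have $e_1\ge\cdots\ge e_n=\epsilon^*$ and $d\le n!\,e_1\cdots e_n$. Moreover $\operatorname{codim}_xB_x(t)=i$ for $e_{i+1}\le t<e_i$.

**(b)** (The differentiation lemma of [6]; see [1], [17].) Let $x$ be generic, and let $Z$ be a component of $B_x(t)$ through $x$. Then every effective $D\sim_{\mathbf Q}H$ has $\operatorname{mult}_ZD\ge\operatorname{mult}_xD-t$.

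**(c)** (Kawamata's subadjunction, as in [9, Theorem 4.2].) Let $\Delta$ be an effective $\mathbf Q$-divisor. Suppose that $(X,\Delta)$ is log canonical at the generic point of $Z$, with a unique log canonical place of center $Z$. Then $(K_X+\Delta)|_{Z^\nu}-K_{Z^\nu}$ is pseudoeffective on the normalization $Z^\nu$.

**(d)** (Hacon and McKernan [8], Takayama [19], following Tsuji.) There is $v_k>0$ such that every smooth projective $k$-fold of general type has canonical volume at least $v_k$.

That a small Seshadri constant at a general point comes from a fibration is an idea of Nakamaye and of Hwang and Keum [11]. We combine it with (c) and (d).

**Proposition 5.2.** *If $X$ has property $(*)$, then $d\le C(n)\,(\epsilon^*)^n$.*

Proof: By (a) it suffices to bound each ratio $e_i/e_{i+1}$. Fix $1\le i<n$, put $t=e_{i+1}$ and $k=n-i$, and assume $e_i\ge8t$. Let $x$ be generic, and let $Z$ be a $k$-dimensional component of $B_x(t)$ through $x$. It is also a component of $B_x(u)$ for $t\le u<e_i$.

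*The degree of $Z$.* For $j\le i$, the set $B_x(e_j/2)$ has codimension at least $j$ at $x$. So we can choose successively $D_j\sim_{\mathbf Q}H$ with $\operatorname{mult}_xD_j>e_j/2$, such that $D_1\cap\cdots\cap D_j$ has codimension $j$ at $x$.

By (b), $\operatorname{mult}_ZD_j\ge e_j/4$. Thus $Z$ is a component of $D_1\cap\cdots\cap D_i$. Intersect the $D_j$ one at a time, keeping only the components which contain $Z$. The $H$-degree never exceeds $d$, and so
$$(H^k\cdot Z)\prod_{j\le i}\frac{e_j}4\le d.$$
With (a) this gives
$$H^k\cdot Z\le4^n\,n!\,t^k.\tag{5.1}$$

*The fibration.* If $\operatorname{mult}_xD>3t$, then (b) gives $\operatorname{mult}_yD>t$ for all $y\in Z$. Hence $B_y(t)\subset B_x(3t)$.

Let $y\in Z$ be a generic point of $X$ which lies on no other component of $B_x(3t)$. Very general points of $Z$ have these properties, because $x\in Z$ is generic. Since $B_y(t)$ has dimension $k$ at $y$, its only component through $y$ is $Z$.

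By conjugation, $B_y(t)$ has a unique component $Z_y$ through $y$ for every generic point $y$ of $X$. By uniqueness, $Z_y$ is defined over $\mathbf k(y)$. So $y\mapsto[Z_y]$ is given by a rational map from $X$ to a Chow variety.

We have just seen that this map is constant on $Z$. Conversely, a generic point with image $[Z]$ lies on $Z$. Therefore $Z$ is a component of a general fiber, and by $(*)$ it is of general type.

*The canonical volume of $Z$.* Let $D\sim_{\mathbf Q}H$ be the normalized average of many general members of a linear system defining $B_x(e_i/2)$ as above. By (b), $\operatorname{mult}_ZD\ge e_i/4$. Hence the log canonical threshold $c$ of $D$ at the generic point of $Z$ is at most $4n/e_i$.

By Bertini's theorem, $(X,cD)$ is klt outside $B_x(e_i/2)$. So $Z$ is its only log canonical center through the generic point of $Z$. By tie breaking we may assume that the log canonical place is unique, at the cost of changing the class of $cD$ by an arbitrarily small multiple of $H$.

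Let $\tilde Z$ be a resolution of $Z$. As $K_X=0$, we get from (c), (d) and (5.1)
$$v_k\le\operatorname{vol}(K_{\tilde Z})\le c^k\,(H^k\cdot Z)\le4^n\,n!\,\Big(\frac{4n\,e_{i+1}}{e_i}\Big)^k.$$
This bounds $e_i/e_{i+1}$ in terms of $n$. $\square$

**Theorem 5.3.** *Suppose that $X$ has Picard number one, or more generally property $(*)$. For every ample line bundle $H$ of degree $d$ and every $a\ge0$,*
$$\sum_qh^q(X,\Omega^{\otimes a})\le C(n,a)\Big(\frac{d^{1/n}}{\epsilon}\Big)^{n-1}.$$
*In particular*
$$b(X)\le C(n)\,d^{\,1-1/n}.$$

Proof: The first inequality combines Theorem 4.2 with Proposition 5.2. The second then follows from (2.1). $\square$

**Corollary 5.4.** *Under the same hypothesis, every Chern number of $X$ has absolute value at most $C(n)\,d^{1-1/n}$.*

Proof: Each $\operatorname{ch}_j(\Omega)$ is a universal rational combination of the Chern characters of Adams operations of $\Omega$. These operations are virtual sums of Schur functors. So by Riemann–Roch, each Chern number is a universal rational combination of Euler characteristics of direct summands of finitely many bundles $\Omega^{\otimes a}$. $\square$

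### 5.2. mirror symmetry

Suppose that $X$ has Picard number one and is mirror to a one-parameter family with a maximal degeneracy point. Then the degree $d$ of its ample generator is the constant term of the Yukawa coupling at that point. By Theorem 5.3 and Corollary 5.4, the ratio of any Hodge number or Chern number of $X$ to this constant term is $O(d^{-1/n})$.

The higher terms of the coupling count curves on $X$, and curves of small degree are what stands between our estimate and a uniform bound. Indeed, Theorem 4.2 shows that for every $X$ and every ample $H$ there are a curve $\Gamma$ and a point $x\in\Gamma$ with
$$\frac{H\cdot\Gamma}{\operatorname{mult}_x\Gamma}\le C(n)\Big(\frac{d}{b(X)}\Big)^{1/n}.$$
So a sequence of Calabi–Yau $n$-folds with unbounded Betti numbers must contain curves for which this ratio is arbitrarily small compared with $d^{1/n}$, for every choice of polarizations. We have not been able to bound the cohomology in the presence of such curves independently of $d$.
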